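\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\haar}{\mathbf{h}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\renewcommand{\theenumi}{\alph{enumi}}

\title{The exponential map for products of non-normal free random variables}
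\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 60E07, 60F05}

\begin{document}

\begin{abstract}
We find all the infinitely divisible laws for the multiplication of free tuples of invertible operators, with no assumption of normality or of finite moments. They are built from Haar unitaries and from exponentials of generators, which are given by a L\'evy-Khinchin formula on a non-commutative Grassmannian. For a single operator which is not $R$-diagonal, the generator is unique modulo $2\pi i$. Moreover, a long product of free identically distributed operators converges to such a law exactly when, up to roots of unity, the centered sum of their graph projections converges.
\end{abstract}

\maketitle

\section{Introduction}

A long product of independent random matrices close to the identity is governed by the sum of their logarithms. Its limit is described, through Hunt's formula \cite{Hunt}, by a drift, a covariance, and a L\'evy measure. The passage from sums to products loses information. Already on the circle, one law may have two L\'evy measures, and products may converge while their characteristics do not \cite{CG,Cebron}.

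In free probability, the corresponding theory has been developed for unitary and for positive variables. Bercovici and Voiculescu \cite{BV92,BV93} found the infinitely divisible laws, and limit theorems parallel to the additive one of \cite{BP99} were proved in \cite{BP00,BW,CG}. On the circle, the parallel is explained by exponential maps. C\'ebron \cite{Cebron} constructed a homomorphism from the additively to the multiplicatively infinitely divisible laws. Anshelevich and Arizmendi \cite{AA}, looking for a substitute for the logarithm, showed that the ordinary wrapping map is a homomorphism on a large class of measures, and used it to transfer limit theorems from the line.

All of these results concern measures on a curve, and use functions of one complex variable. A general operator is described instead by its $*$-distribution. For such variables, and for tuples, there is an algebraic theory based on moments \cite{NS96,Dykema,MN,FM}, and a multiplication rule for non-Hermitian Green's functions \cite{BJN}. There are also constructions of multiplicative processes, such as the free Brownian motions of \cite{Biane,Kemp} and the L\'evy processes of \cite{SV,CU}, and approximations of the former by random walks \cite{Lima}. To our knowledge, neither the infinitely divisible laws nor the conditions for convergence to them have been determined in this setting. We determine the laws for arbitrary tuples, and give necessary and sufficient conditions for convergence. The role of the logarithm is played by the graph of the operator.

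\begin{Defn}
\label{Defn:Law}
Let $g$ be an operator affiliated with a tracial von Neumann algebra $(\mc{M},\tau)$. The projection onto its graph is
\begin{equation}
\label{Graph}
P(g) = \frac12 \begin{pmatrix} 1 + r & t^* \\ t & 1 + r' \end{pmatrix}, \quad
t = 2g(1+g^*g)^{-1}, \quad r = \frac{1 - g^*g}{1+g^*g}, \quad r' = \frac{gg^* - 1}{gg^*+1}.
\end{equation}
Let $\mc{T}$ be the universal unital $*$-algebra generated by $t_i$, $r_i = r_i^*$, $r_i' = r_i'^*$, $1 \leq i \leq d$, subject to the relations making the corresponding matrices $P_i$ projections. The \emph{law} of $g = (g_1, \ldots, g_d)$ is the functional $f \mapsto \tau(f(g))$ on $\mc{T}$. Denote by $\mc{P}_d$ the set of laws of $d$-tuples of invertible affiliated operators, with the topology of pointwise convergence. If $g$, $h$ are free tuples with laws $\mu$, $\nu$, then $\mu \boxtimes \nu$ is the law of $(g_1 h_1, \ldots, g_d h_d)$.
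\end{Defn}

We describe a cone $\mc{G}_d$ of generators by an explicit L\'evy-Khinchin formula (Theorem~\ref{Thm:LK}), and construct a map $\Exp : \mc{G}_d \rightarrow \mc{P}_d$ with the following properties.
\begin{itemize}
\item
The infinitely divisible laws coincide with the limits of powers $\mu_n^{\boxtimes k_n}$, $k_n \rightarrow \infty$. A tuple has such a law if and only if it splits into free blocks, each with a law of the form $\Exp L$, possibly multiplied by a common free Haar unitary (Theorem~\ref{Thm:ID}).
\item
For $d=1$, $\Exp$ is a homeomorphism from the generators, modulo the drift $2 \pi i$, onto the infinitely divisible laws which are not $R$-diagonal (Theorem~\ref{Thm:BP}).
\item
Let $g_{n1}, \ldots, g_{n k_n}$ be free, identically distributed, invertible operators. The products $g_{n1} \cdots g_{n k_n}$ converge to a law in $\mc{P}_1$ which is not $R$-diagonal if and only if, for some $k_n$-th roots of unity $\zeta_n$, the entries of
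\[
\sum_{j=1}^{k_n} \bigl( P(\zeta_n g_{nj}) - P(1) \bigr)
\]
converge in joint moments (Theorem~\ref{Thm:BP}; see Corollary~\ref{Cor:Tuples} for tuples).
\item
On the generators arising from normal operators, $\Exp$ is a homomorphism. This extends C\'ebron's map from the line to the complex plane (Theorem~\ref{Thm:Normal}).
\end{itemize}
So the loss of information seen on classical groups does not occur for a free variable, normal or not.

The main tool is a faithful family of finite-dimensional representations of a large subsemigroup of $\mc{P}_d$. It comes from a transform with the twisted multiplication rule of Dykema's operator-valued $S$-transform \cite{Dykema}. The new point is to apply this rule to the pair $(g, (g^*)^{-1})$, and to expand around a projection rather than around zero. The coefficients then involve only the bounded operators in \eqref{Graph}. For $d=1$, after a scalar normalization, the representing matrices have positive eigenvalues, and therefore canonical logarithms.

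Section~\ref{Section:Background} collects preliminary facts. Generators are studied in Section~\ref{Section:Cone}. The transform and the exponential map are constructed in Section~\ref{Section:Transformation}. Section~\ref{Section:Applications} contains the classification and the limit theorems.

\section{Background}
\label{Section:Background}

\subsection{Laws of affiliated operators}

Throughout, $\tau$ is a faithful normal tracial state, and the algebra $\mc{M}$ may vary. The affiliated operators form a $*$-algebra, in which $g$ is invertible if and only if $\ker g = 0$. In that case $g = u \abs{g}$ with $u$ unitary, and
\begin{equation}
\label{Polar}
t = u (1-r^2)^{1/2} = g(1+r), \qquad r' = - u r u^*, \qquad \abs{g}^2 = (1-r)(1+r)^{-1}.
\end{equation}
Since $u$ is the strong limit of $t(t^*t + \eps)^{-1/2}$, a law carries the same information as the joint $*$-moments of the $u_i, r_i$. Thus it is the $*$-distribution in the sense of \cite{HS}. We write $\delta_c$ for the law of a scalar tuple $c \in (\mf{C}^\times)^d$. These laws are central for $\boxtimes$, and $\delta_1$ is the unit. Direct sums show that $\mc{P}_d$ is convex.

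Let $\rk a$ be the trace of the support of $a$. The rank is subadditive, is unchanged by taking adjoints, is not increased by multiplication, and satisfies $\rk(a^{-1} - b^{-1}) = \rk(a-b)$. Hence
\begin{equation}
\label{Rank}
\abs{\tau(f(g)) - \tau(f(h))} \leq C_f \sum_i \rk(g_i - h_i), \qquad f \in \mc{T}.
\end{equation}
A law is \emph{bounded} if all $g_i$ and $g_i^{-1}$ are bounded. A family of laws is \emph{tight} if $\tau(1_{[1/R,R]}(\abs{g_i})) \rightarrow 1$ uniformly as $R \rightarrow \infty$.

\begin{Lemma}
A sequence in $\mc{P}_d$ is relatively compact if and only if it is tight. Bounded laws are dense, and $\boxtimes$ is jointly continuous.
\end{Lemma}

\begin{proof}
Along a subsequence, the $*$-moments of the $u_i, r_i$ converge to those of some unitaries and self-adjoint contractions in a tracial algebra. For a tight sequence, these contractions do not have the eigenvalues $\pm 1$, and \eqref{Polar} defines a limit in $\mc{P}_d$. Conversely, along a convergent sequence the distribution of $r_i$ tends to one without atoms at $\pm 1$, which gives tightness.

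Let $g^R$ be obtained from $g$ by truncating each $\abs{g_i}$ at the levels $1/R$ and $R$. By \eqref{Rank}, the laws of $g^R$ and $g^R h^R$ approximate those of $g$ and $gh$, uniformly over tight families. For fixed $R$, $f(g^R h^R)$ is approximated in norm, uniformly in $g, h$, by $*$-polynomials in the operators $u_i, r_i$ of the two tuples. The remaining claims follow.
\end{proof}

We will use two standard facts about Haar unitaries, see \cite{NS}. If $w$ is a Haar unitary free from an algebra $\mc{A}$, then so are $wu$ and $uw$ for any unitary $u \in \mc{A}$. If $w_1, \ldots, w_q$ are free Haar unitaries, free from $\mc{A}$, then $\mc{A}, w_1 \mc{A} w_1^*, \ldots, w_q \mc{A} w_q^*$ are free. Denote by $\haar$ the law of $(w, \ldots, w)$. It is idempotent. It is also central, since $(w g_i)_i$ is conjugate to $(g_i w)_i$. A law $\mu \in \mc{P}_1$ is \emph{$R$-diagonal} if $\mu = \haar \boxtimes \mu$. It is then the law of $w \abs{g}$.

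\subsection{Singular values}

Let $d = 1$ and $p = g^* g$. For $0 < s < 1$, let $\lambda_\mu(s)$ be the unique positive root of
\[
\tau(F_s(r, \lambda)) = 0, \qquad F_s(r, \lambda) = \frac{p - \lambda}{(1-s)\lambda + s p} = \frac{(1-r) - \lambda(1+r)}{(1-s) \lambda (1+r) + s(1-r)}.
\]
It depends continuously on $\mu$. By definition, $1/\lambda_\mu(s)$ is the $S$-transform of $p$ at $-s$. So the multiplicativity of the $S$-transform for unbounded positive operators \cite[Section 6]{BV93} says that
\begin{equation}
\label{BV}
\lambda_{\mu \boxtimes \nu}(s) = \lambda_\mu(s) \lambda_\nu(s).
\end{equation}
For tuples, we apply this to each coordinate.

\begin{Defn}
Denote $m_i(\mu) = \mu(t_i)$. A law is \emph{balanced} if all $\mu(r_i) = 0$, and \emph{normalized} if in addition all $m_i(\mu) \geq 0$.
\end{Defn}

Since $F_{1/2}(r,1) = -2r$, a law is balanced exactly when $\lambda(1/2) = 1$ in each coordinate. Thus balanced laws form a closed subsemigroup. Every $\mu$ factors uniquely as $\delta_a \boxtimes \mu'$ with $a \in (0,\infty)^d$ and $\mu'$ balanced, and both factors are continuous and multiplicative in $\mu$. After a further rotation, $\mu = \delta_c \boxtimes \nu$ with $\nu$ normalized. Where all $m_i(\nu) > 0$, this factorization is also unique and continuous.

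\begin{Lemma}
\label{Lemma:Singular}
\begin{enumerate}
\item
On balanced laws, $\omega_i(\mu) = \mu(r_i^2)/(1 - \mu(r_i^2))$ is additive under $\boxtimes$.
\item
If $\mu_n$ are balanced, $\mu_n(r_i^2) \rightarrow 0$, and $l_n \mu_n(r_i^2)$ is bounded for each $i$, then the sequence $\mu_n^{\boxtimes l_n}$ is tight.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may take $d=1$. Implicit differentiation gives $\lambda_\mu'(1/2) = -4 \omega(\mu)$, so (a) follows from \eqref{BV}. For balanced $\mu$ and $1/2 \leq \lambda \leq 2$, we have $\tau(F_s(r,\lambda)) = F_s(0,\lambda) + O(\mu(r^2))$. Hence $\lambda_{\mu_n}(s) = 1 + O(\mu_n(r^2))$, and for each $s$, $\lambda_{\mu_n}(s)^{l_n}$ stays in a compact subset of $(0,\infty)$. For any law, $y = (1-s)\lambda(s)/s$ satisfies $\tau(p(y+p)^{-1}) = s$. Therefore $\tau(1_{p \geq y}) \leq 2s$ and $\tau(1_{p \leq y}) \leq 2(1-s)$. Taking $s$ near $0$ and near $1$ gives (b).
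\end{proof}

\section{The cone $\mc{G}_d$}
\label{Section:Cone}

Let $I = \ker \delta_1 \subset \mc{T}$. It is spanned by the non-empty words in $t_i - 1$, $t_i^* - 1$, $r_i$, $r_i'$.

\begin{Defn}
A \emph{generator} is a Hermitian, tracial linear functional $L$ on $\mc{T}$ such that
\[
L(1) = 0, \qquad L(f^* f) \geq 0 \text{ for } f \in I, \qquad L(r_i + r_i') = 0 \text{ for all } i.
\]
Denote by $\mc{G}_d$ the cone of generators, with the topology of pointwise convergence.
\end{Defn}

The relations in $\mc{T}$ are $r_i^2 + t_i^* t_i = r_i'^2 + t_i t_i^* = 1$ and $t_i r_i + r_i' t_i = 0$. They imply that $t_i + t_i^* - 2$ and $r_i + r_i'$ lie in $I^2$. So $I$ is spanned modulo $I^2$ by the $2d$ self-adjoint elements $-r_i$, $\Imm t_i$, which we list as $\chi_1, \ldots, \chi_{2d}$. For a scalar,
\begin{equation}
\label{Scalar}
-r(e^z) = r'(e^z) = \tanh(\Ree z), \qquad t(e^z) = e^{i \Imm z}/\cosh(\Ree z).
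\end{equation}
Thus the $\chi_a$ are local coordinates on $(\mf{C}^\times)^d$ at $1$. We write $\partial_a f$ and $\partial_a \partial_b f$ for the derivatives at $1$, in these coordinates, of $c \mapsto f(c)$. Then
\[
f^\sharp := f - \delta_1(f) - \sum_a (\partial_a f) \chi_a \in I^2.
\]
For $\gamma \in \mf{C}^d$, the \emph{drift} $D_\gamma$ is the generator $f \mapsto \frac{d}{ds} f(e^{s \gamma})|_{s=0}$. A generator is \emph{normalized} if it vanishes on all $\chi_a$. Each $L$ is uniquely $L^\circ + D_\gamma$ with $L^\circ$ normalized.

\begin{Thm}
\label{Thm:LK}
For a functional $L$ on $\mc{T}$, the following are equivalent.
\begin{enumerate}
\item
$L \in \mc{G}_d$.
\item
$L$ has the L\'evy-Khinchin representation
\begin{equation}
\label{LK}
L(f) = D_\gamma f + \frac12 \sum_{a,b} A_{ab} \, \partial_a \partial_b f + \Tr \pi(f^\sharp).
\end{equation}
Here $\gamma \in \mf{C}^d$, $A$ is a real positive semidefinite matrix, and $\pi$ is a unital $*$-homomorphism from $\mc{T}$ to a semifinite von Neumann algebra $(\mc{N}, \Tr)$, with $\pi(I) \subset L^2(\mc{N})$ and all $\Tr \pi(r_i + r_i') = 0$.
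\item
$L = \lim n(\mu_n - \delta_1)$ for some $\mu_n \in \mc{P}_d$.
\end{enumerate}
\end{Thm}

\begin{proof}
(c) $\Rightarrow$ (a) is clear from \eqref{Polar}.

(a) $\Rightarrow$ (b). We use the GNS construction for conditionally positive functionals, as in \cite{Schurmann}. Let $\mc{H}$ be the Hilbert space obtained from $I$ with $\langle f, f' \rangle = L(f'^* f)$. By the relations and traciality, $\mc{T}$ acts on $\mc{H}$ boundedly on both sides, and the involution is isometric. Let $\mc{H}_1$ be the closure of $I^2$, and write $f = f_0 + f_1$ with $f_0 \perp \mc{H}_1$, $f_1 \in \mc{H}_1$. The ideal $I$ annihilates $\mc{H}_1^\perp$ on both sides. Consequently $I^3$, and then $I^4$, is dense in $\mc{H}_1$, and the image of $I^2$ is a Hilbert algebra.

Let $(\mc{N}, \Tr)$ be its left von Neumann algebra with the natural trace \cite[Part I, Chapters 5--6]{Dixmier}. The left action $\pi$ of $\mc{T}$ on $\mc{H}_1$ takes values in $\mc{N}$, since it commutes with the right action. For $f \in I$, the vector $f_1$ is bounded, and its left multiplication operator is $\pi(f)$. So $\pi(f) \in L^2(\mc{N})$, and
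\[
L(f'^* f) = \langle f_0, f'_0 \rangle + \Tr \pi(f'^* f), \qquad f_0 = \sum_a (\partial_a f) (\chi_a)_0.
\]
The matrix $A_{ab} = L(\chi_a \chi_b) - \Tr \pi(\chi_a \chi_b)$ is thus a Gram matrix. It is symmetric, hence real. Now \eqref{LK} holds on $I^2$, and $\gamma$ is chosen so that it holds for the $\chi_a$. Since $r_i + r_i'$ vanishes on scalars, $\Tr \pi(r_i + r_i') = L(r_i + r_i') = 0$.

(b) $\Rightarrow$ (c). Let $\mc{C}$ be the closure of the convex cone $\{ c (\nu - \delta_1) : c \geq 0, \nu \in \mc{P}_d \}$. Its elements satisfy (c), by a diagonal argument with the laws $\delta_1 + \frac{c}{n}(\nu - \delta_1)$. First and second difference quotients of point masses show that $\mc{C}$ contains the first two terms of \eqref{LK}. It remains to treat the third.

Put $K_i = \pi(P_i) - P(1)$. Since $K_i^2$ commutes with both projections, $P(1) + K_i 1_{(\eps,1]}(K_i^2)$ is again a projection. These projections define a homomorphism $\pi_\eps$. The images of the generators of $I$ stay bounded and converge in $L^2$, so $\Tr \pi_\eps \rightarrow \Tr \pi$ on $I^2$. We restore the conditions $\Tr \pi_\eps(r_i + r_i') = 0$ by adding to $\mc{N}$ one-dimensional summands of trace $o(1)$, on which one $P_i$ is $0$ or $1$ and the others are $P(1)$.

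So we may assume that $\pi(I) \subset q \mc{N} q$ for a projection $q$ of finite trace. Up to a drift, the third term is then $\Tr(q) (\nu - \delta_1)$, where the state $\nu$ is given by projections $P_i \in M_2(q \mc{N} q)$ of normalized trace $1/2$. Embed $q \mc{N} q$ in a finite factor, preserving the normalized trace. There, $P_i$ is the range projection of an isometric column with entries $a_i, b_i$. By polar decomposition, $a_i$ and $b_i$ are norm limits of invertible elements $a_i'$, $b_i'$. Then $P(b_i' a_i'^{-1}) \rightarrow P_i$, so $\nu$ is in the closure of $\mc{P}_d$.
\end{proof}

\begin{Remark}
The jumps in \eqref{LK} are points of Brown's non-commutative Grassmannian \cite{Brown}, of index zero relative to $P(1)$. They need not be graphs of invertible operators. For example, $\delta_c - \delta_1$ converges to a generator as $c \rightarrow 0$ or $c \rightarrow \infty$. Nevertheless, $\Exp L$ will always be the law of an invertible tuple.
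\end{Remark}

\begin{Remark}
\label{Remark:Additive}
Generators also describe sums. Let $g_{n1}, \ldots, g_{n k_n}$ be free with law $\mu_n$, and $k_n \rightarrow \infty$. Speicher's limit theorem \cite[Theorem 13.1]{NS} states that sums of $k_n$ free copies of a family converge in joint moments if and only if $k_n$ times each moment of the family converges, and that these limits are the free cumulants of the limiting family. So the entries of $\sum_j (P(g_{nj}) - P(1))$ converge if and only if $k_n(\mu_n - \delta_1)$ converges to some $L \in \mc{G}_d$. We denote the limiting $\boxplus$-infinitely divisible distribution by $\nu_\boxplus^L$. It determines $L$.
\end{Remark}

\begin{Lemma}
\label{Lemma:Scalars}
\begin{enumerate}
\item
If $\mu$ is normalized, then $\abs{\mu(f) - \delta_1(f)} \leq C_f \sum_i (1 - m_i(\mu))$.
\item
Let $k_n \rightarrow \infty$ and $k_n(\mu_n - \delta_1) \rightarrow L = L^\circ + D_\gamma$. If $k_n(b_n - 1) \rightarrow \beta \in \mf{C}^d$, then $k_n(\delta_{b_n} \boxtimes \mu_n - \delta_1) \rightarrow L + D_\beta$. Also, $\mu_n = \delta_{c_n} \boxtimes \nu_n$ with $\nu_n$ normalized, $k_n(c_n - 1) \rightarrow \gamma$, and $k_n(\nu_n - \delta_1) \rightarrow L^\circ$.
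\end{enumerate}
\end{Lemma}

\begin{proof}
For $\abs{\zeta} = 1$,
\begin{equation}
\label{Energy}
\norm{t_i - \zeta}_2^2 + \norm{r_i}_2^2 = 2 - 2 \Ree(\bar\zeta m_i), \qquad \norm{r_i'}_2 = \norm{r_i}_2.
\end{equation}
A normalized law vanishes on the $\chi_a$, and \eqref{Energy} with the Cauchy-Schwarz inequality bounds it on $I^2$. This proves (a).

With $\kappa = \abs{c}^2$, we have
\[
t(cg) = 2ct \bigl(1 + \kappa + (1-\kappa) r\bigr)^{-1}, \qquad r(cg) = \frac{1 - \kappa + (1+\kappa) r}{1 + \kappa + (1-\kappa) r},
\]
and a similar formula for $r'$. So uniformly in $g$, $f(cg) = f(g) + \dot f_{c-1}(g) + O(\abs{c-1}^2)$, where $\dot f_\beta \in \mc{T}$ is real-linear in $\beta$ and $\delta_1(\dot f_\beta) = D_\beta f$. Since $\mu_n \rightarrow \delta_1$, the first claim in (b) follows. By continuity of the factorization, $c_n \rightarrow 1$. The same expansion gives
\[
0 = \nu_n(\chi_a) = \mu_n(\chi_a) - D_{c_n - 1} \chi_a + o(\abs{c_n - 1}).
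\]
Hence $k_n(c_n - 1) \rightarrow \gamma$, and we apply the first claim with $b_n = c_n^{-1}$.
\end{proof}

\section{The transformation}
\label{Section:Transformation}

\subsection{Definition of $T_\mu$}

Identify a tuple $g$ with the matrix $\diag(g_1, \ldots, g_d)$, and similarly for $t, r, r', m$. Define the $2d \times 2d$ matrices
\[
X(g) = \frac12 \begin{pmatrix} g + (g^*)^{-1} & g - (g^*)^{-1} \\ g - (g^*)^{-1} & g + (g^*)^{-1} \end{pmatrix}, \qquad
U(g) = \begin{pmatrix} t & r' \\ r & t^* \end{pmatrix}.
\]
Then $X(gh) = X(g) X(h)$, while $U(g)$ is unitary. Let $e_+ = \diag(1_d, 0)$, $e_- = \diag(0, 1_d)$, and index the blocks by $\pm$. If $N_Y = e_+ + e_- Y$ is invertible, put $\widehat{Y} = (e_+ Y + e_-) N_Y^{-1}$. Multiplying out, we find
\begin{equation}
\label{Hat}
N_Y^{-1} = e_+ + e_- \widehat{Y}, \qquad Y N_Y^{-1} = e_- + e_+ \widehat{Y}, \qquad \widehat{X(g)} = U(g).
\end{equation}
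In particular $Y \mapsto \widehat{Y}$ is an involution. This is the passage from transfer to scattering matrices used in quantum transport \cite{Beenakker}, where Lemma~\ref{Lemma:Singular}(a) is Ohm's law.

Let $\mf{A}$ be the algebra of complex formal power series in the $4d^2$ non-commuting entries of a matrix $x$. These variables commute with $\mc{M}$. Let $\mm$ be the ideal of series without constant term, write $\Mat$ for $2d \times 2d$ matrices, and use the subscript $0$ for constant terms. Let $E$ be the map applying $\tau$ to each coefficient of each entry.

Call $(Q,T)$ a \emph{transfer pair} if $Q \in e_- + \Mat(\mm)$, $T \in \Mat(\mf{A})$, and $T_0$ is invertible and commutes with $e_\pm$. Call $(z, \sigma)$ a \emph{scattering pair} if $z \in \Mat(\mm)$ and $\sigma$ satisfies the same conditions as $T$. Denote
\[
\Theta_Q(Y) = (Y-1) \bigl(1 + Q(Y-1)\bigr)^{-1}.
\]

\begin{Lemma}
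\label{Lemma:Pairs}
For a transfer pair, let
\[
\alpha = (1-Q) e_+ + Q T^{-1} e_-, \quad \beta = (1-Q) e_- + Q T^{-1} e_+, \quad z = - \alpha^{-1} \beta, \quad \sigma = \widehat{T}.
\]
Then $(Q,T) \mapsto (z,\sigma)$ is a bijection onto the scattering pairs, and
\begin{equation}
\label{Q}
\begin{split}
1 - Q & = (e_+ + e_- \sigma)(1 - z \sigma)^{-1} (e_+ - z e_-), \\
T Q T^{-1} & = (e_- + e_+ \sigma)(1 - z \sigma)^{-1} (e_- - z e_+).
\end{split}
\end{equation}
If $g$ has a bounded law, then $\Theta_Q(T^{-1} X(g))$ is defined, and
\begin{equation}
\label{Theta}
\Theta_Q(T^{-1} X) = (T^{-1} e_+ - e_-) (U - \sigma) (1 - z U)^{-1} \alpha^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Note that $\alpha_0$ is invertible and $\beta_0 = 0$. By \eqref{Hat},
\begin{align*}
\bigl(1 + Q(T^{-1} Y - 1)\bigr) N_Y^{-1} & = \alpha (1 - z \widehat{Y}), \\
(T^{-1} Y - 1) N_Y^{-1} & = (T^{-1} e_- - e_+) + (T^{-1} e_+ - e_-) \widehat{Y}.
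\end{align*}
The second expression vanishes at $Y = T$, so it equals $(T^{-1} e_+ - e_-)(\widehat{Y} - \sigma)$. Taking $Y = X$ gives \eqref{Theta}. Taking $Y = T$ in the first identity gives $\alpha = N_T^{-1} (1 - z \sigma)^{-1}$. Since $1 - Q = \alpha e_+ + \beta e_-$ and $Q T^{-1} = \alpha e_- + \beta e_+$, we obtain \eqref{Q}, and with it injectivity.

Given $(z, \sigma)$, set $T = \widehat{\sigma}$, $\alpha = N_T^{-1}(1 - z\sigma)^{-1}$, $\beta = -\alpha z$, and $Q = 1 - \alpha e_+ - \beta e_-$. Then $Q_0 = e_-$. The identity $(\alpha + \beta \sigma) N_T = 1$ reads $Q = (\alpha e_- + \beta e_+) T$, so $(Q,T)$ is mapped to $(z,\sigma)$.
\end{proof}

For any $\mu \in \mc{P}_d$ and $z \in \Mat(\mm)$, define
\[
G_\mu(z) = E\bigl[(1 - zU)^{-1}\bigr], \qquad M_\mu(z) = E\bigl[U(1 - zU)^{-1}\bigr], \qquad \sigma_\mu = M_\mu G_\mu^{-1}.
\]
Thus $G_\mu = (1 - z \sigma_\mu)^{-1}$, and $z \sigma_\mu(z)$ is a matrix $\eta$-transform of $U$. From now on, $Q = e_- + x$. For a series $F$ and $Q' \in e_- + \Mat(\mm)$, $F(Q')$ is the result of substituting $Q' - e_-$ for $x$. By the \emph{moments} of $\mu$ we mean its values on words in $t_i, t_i^*, r_i, r_i'$.

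\begin{Defn}
A series $T$ is a \emph{transform} of $\mu$ if $(Q,T)$ is a transfer pair whose scattering pair satisfies $\sigma = \sigma_\mu(z)$. A law is \emph{regular} if it is balanced, and all the numbers $\mu(t_i)$, $\mu(t_i^* t_j)$ are non-zero.
\end{Defn}

By \eqref{Theta}, for a bounded law the condition $\sigma = \sigma_\mu(z)$ is equivalent to
\begin{equation}
\label{Centered}
E\bigl[\Theta_Q(T^{-1} X)\bigr] = 0.
\end{equation}

\begin{Prop}
\label{Prop:Transform}
\begin{enumerate}
\item
A law has a transform if and only if it is regular. The transform $T_\mu$ is unique, with constant term $\diag(m, \bar m^{-1})$.
\item
Each coefficient of $T_\mu$ is a rational function of finitely many moments of $\mu$, and each moment is a rational function of finitely many coefficients. These functions do not depend on $\mu$, and have no poles at regular laws.
\item
If $\mu_n \rightarrow \mu$ in $\mc{P}_d$, the $\mu_n$ are regular, and $T_{\mu_n} \rightarrow T$ coefficientwise with $T_0$ invertible, then $\mu$ is regular and $T_\mu = T$.
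\item
If $d=1$, the linear part of $\Phi_\mu = T_\mu Q T_\mu^{-1}$ is a unipotent transformation of $x$.
\end{enumerate}
\end{Prop}

\begin{proof}
The constant term $E[U]$ of $\sigma_\mu$ is invertible and commutes with $e_\pm$ exactly when $\mu$ is balanced and all $m_i \neq 0$. Assume this. By Lemma~\ref{Lemma:Pairs}, transforms correspond to the solutions $z \in \Mat(\mm)$ of
\begin{equation}
\label{Solve}
e_- + x = 1 - \bigl(e_+ G_\mu(z) + e_- M_\mu(z)\bigr)(e_+ - z e_-),
\end{equation}
via $T = \widehat{\sigma_\mu(z)}$. Put $x' = T Q T^{-1} - e_-$. To first order in $z$, equations \eqref{Q} become
\begin{equation}
\label{Linear}
x = \begin{pmatrix} - z_{++} m & z_{+-} \\ - E[UzU]_{-+} & \bar m z_{--} \end{pmatrix}, \qquad
x' = \begin{pmatrix} - m z_{++} & E[UzU]_{+-} \\ - z_{-+} & z_{--} \bar m \end{pmatrix}.
\end{equation}
The block $z_{-+}$ enters $x$ only through $E[t^* z_{-+} t]$, which multiplies its $(i,j)$ entry by $\mu(t_i^* t_j)$. So the linear map $z \mapsto x$ is invertible exactly when $\mu$ is regular. Invertibility is necessary for solving \eqref{Solve}. By the formal inverse function theorem it is also sufficient, and the solution is unique. This proves (a) and the first half of (b).

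Conversely, $T_\mu$ determines the invertible substitution $x \mapsto z$, and then the series $\sigma_\mu$ and $M_\mu = \sigma_\mu (1 - z \sigma_\mu)^{-1}$, by rational operations. Since the variables do not commute, every moment $\tau(U_{a_1 b_1} \cdots U_{a_l b_l})$ is a coefficient of $M_\mu$. This completes (b). Part (c) follows by passing to the limit in $\sigma = \sigma_\mu(z)$.

Let $d=1$ and $\theta = \mu(t^* t)$. By \eqref{Linear}, $x$ and $x'$ have the same diagonal. When this diagonal is zero,
\[
E[UzU]_{-+} = (1-\theta) z_{+-} + \theta z_{-+}, \qquad E[UzU]_{+-} = \theta z_{+-} + (1-\theta) z_{-+}.
\]
With $y = x_{+-} + x_{-+} = \theta(z_{+-} - z_{-+})$ and $\omega = (1-\theta)/\theta$, this gives $x'_{+-} = x_{+-} - \omega y$ and $x'_{-+} = x_{-+} + \omega y$. Part (d) follows.
\end{proof}

\subsection{Homomorphism properties of $T_\mu$}

The next formula has the form found by Dykema \cite{Dykema}. We prove it by centering, in the spirit of Haagerup \cite{Haagerup}. In physics, conditions like \eqref{Centered} define the coherent potential approximation, which was related to freeness in \cite{Neu-Speicher}.

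\begin{Thm}
\label{Thm:Twisted}
If $\mu, \nu$ are regular, then so is $\mu \boxtimes \nu$, and
\[
T_{\mu \boxtimes \nu} = T_\mu(\Phi_\nu) \, T_\nu, \qquad \text{where } \Phi_\nu = T_\nu Q T_\nu^{-1}.
\]
\end{Thm}

\begin{proof}
By truncation and rescaling, regular laws are limits of bounded regular laws. So by Proposition~\ref{Prop:Transform}(b,c), we may assume that $\mu, \nu$ are bounded. Realize them by free tuples $g, h$. Let $T_1 = T_\nu$, $T_2 = T_\mu(\Phi_\nu)$, and
\[
Y_1 = T_1^{-1} X(h), \qquad Y_2 = T_1^{-1} T_2^{-1} X(g) T_1, \qquad \Theta_j = \Theta_Q(Y_j).
\]
Since $\Theta_2 = T_1^{-1} \Theta_{\Phi_\nu}(T_2^{-1} X(g)) T_1$, equation \eqref{Centered} gives $E[\Theta_1] = E[\Theta_2] = 0$. As $Y_2 Y_1 = (T_2 T_1)^{-1} X(gh)$, we need to show that $E[\Theta_Q(Y_2 Y_1)] = 0$.

By Lemma~\ref{Lemma:Pairs}, $V = (1 + Q(Y_2 Y_1 - 1))^{-1}$ exists. We have $\Theta_Q(Y_2 Y_1) = J_1 + J_2$, where $J_1 = (Y_1 - 1) V$ and $J_2 = (Y_2 - 1) Y_1 V$. From $V + Q(J_1 + J_2) = 1$ we get
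\[
J_1 = \Theta_1 (1 - Q J_2), \qquad J_2 = \Theta_2 \bigl(1 + (1-Q) J_1\bigr).
\]
Thus $(1 + K) J_1 = \Theta_1 - \Theta_1 Q \Theta_2$, with $K = \Theta_1 Q \Theta_2 (1-Q)$.

Let $m = m(\nu)$. By \eqref{Theta}, the constant terms of $(\Theta_1)_{+-}$ and $(\Theta_2)_{-+}$ are $m^{-1} r'(h) \bar m^{-1}$ and $- \bar m \, r(g) m$. So $K_0 = K_0 e_+$ has the upper left block $-r'(h) r(g)$. This has norm less than $1$, because the laws are bounded. Modulo $\mm^j$, $K$ is an element of a Banach algebra with the same spectrum as $K_0$. Therefore
\[
J_1 = \sum_{l \geq 0} (-K)^l (\Theta_1 - \Theta_1 Q \Theta_2),
\]
with each coefficient converging in norm. In every term of this series, and of the resulting series for $J_2$, the factors $\Theta_1$ and $\Theta_2$ alternate. So each coefficient of such a term is a linear combination of alternating products of centered elements of $W^*(h)$ and $W^*(g)$. By freeness, $E[J_1] = E[J_2] = 0$.
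\end{proof}

For regular $\mu$, define an operator acting on the right on row vectors $v \in \mf{A}^{2d}$ by
\[
v \Psi_\mu = v(\Phi_\mu) \, T_\mu.
\]
It induces a matrix on each of the finite-dimensional spaces $(\mf{A}/\mm^j)^{2d}$. All statements about spectra, limits, and functions of $\Psi_\mu$ refer to these matrices, for each $j$.

\begin{Cor}
\label{Cor:Representation}
\begin{enumerate}
\item
On regular laws, $\Psi_{\mu \boxtimes \nu} = \Psi_\mu \Psi_\nu$. Also, $\mu_n \rightarrow \mu$ if and only if $\Psi_{\mu_n} \rightarrow \Psi_\mu$; in particular $\Psi_\mu$ determines $\mu$.
\item
Let $\nu_n$ be regular and normalized, and $k_n \rightarrow \infty$. Then $k_n(\nu_n - \delta_1)$ has a limit $L$ if and only if $k_n(\Psi_{\nu_n} - 1)$ has a limit $\dot\Psi_L$. Each of $L$, $\dot\Psi_L$ is a continuous linear function of the other.
\item
Each $m_i$ is multiplicative on all balanced laws.
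\item
For $d=1$, the eigenvalues of $\Psi_\mu$ are $m(\mu)$ and $1/\overline{m(\mu)}$.
\end{enumerate}
\end{Cor}

\begin{proof}
The theorem gives $\Phi_{\mu \boxtimes \nu} = \Phi_\mu(\Phi_\nu)$, and so multiplicativity. We recover $T_\mu$ by applying $\Psi_\mu$ to constant vectors. The rest of (a) follows from Proposition~\ref{Prop:Transform}(b), and (b) follows by differentiating the rational functions there at $\delta_1$, where $\Psi = 1$. For (c), take $d=1$. The constant term in the theorem gives the claim when $m \neq 0$ for both factors, and mixing with $\delta_1$ shows that such laws are dense among balanced ones. Finally, on $(\mm^j/\mm^{j+1})^2$, $\Psi_\mu$ is the tensor product of $\diag(m, \bar m^{-1})$ with the $j$-th tensor power of a unipotent map. This gives (d).
\end{proof}

\subsection{The exponential map}

\begin{Thm}
\label{Thm:Exp}
There is a continuous map $\Exp : \mc{G}_d \rightarrow \mc{P}_d$ such that for $k_n \rightarrow \infty$,
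\[
k_n(\mu_n - \delta_1) \rightarrow L \quad \Longrightarrow \quad \mu_n^{\boxtimes k_n} \rightarrow \Exp L.
\]
For $L = L^\circ + D_\gamma$, the law $\Exp L^\circ$ is regular and normalized, and
\begin{equation}
\label{Exp}
\Exp L = \delta_{e^\gamma} \boxtimes \Exp L^\circ, \qquad \Psi_{\Exp L^\circ} = \exp \dot\Psi_{L^\circ}.
\end{equation}
The continuous $\boxtimes$-semigroups $\{\mu_s : s \geq 0\}$ with $\mu_0 = \delta_1$ are exactly the families $\Exp(sL)$, and $L$ is determined by the semigroup.
\end{Thm}

\begin{proof}
By Theorem~\ref{Thm:LK}, every $L$ arises from some sequence $\mu_n$. Write $\mu_n = \delta_{c_n} \boxtimes \nu_n$ as in Lemma~\ref{Lemma:Scalars}(b). Then $c_n^{k_n} \rightarrow e^\gamma$, and $\nu_n$ is regular for large $n$. The laws $\nu_n^{\boxtimes k_n}$ are tight by Lemma~\ref{Lemma:Singular}(b), and $\Psi_{\nu_n}^{k_n} \rightarrow \exp \dot\Psi_{L^\circ}$. By Proposition~\ref{Prop:Transform}(c), every limit point $\nu$ is regular, with $\Psi_\nu = \exp \dot\Psi_{L^\circ}$. So the limit exists, depends only on $L$, and satisfies \eqref{Exp}. It is normalized by Corollary~\ref{Cor:Representation}(c). Continuity and the semigroup property follow from \eqref{Exp}.

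Conversely, given a semigroup, write $\mu_s = \delta_{c_s} \boxtimes \nu_s$ with $\nu_s$ normalized. The $\nu_s$ are regular for small $s$, hence for all $s$, and $c_s$, $\Psi_{\nu_s}$ are continuous semigroups. Thus $c_s = e^{s\gamma}$ and $\Psi_{\nu_s} = \exp(sB)$ for unique $\gamma$, $B$. Corollary~\ref{Cor:Representation}(b), applied to $\nu_{1/n}$, shows that $B = \dot\Psi_{L^\circ}$ for a unique normalized generator $L^\circ$.
\end{proof}

\section{Applications}
\label{Section:Applications}

\subsection{Infinitely divisible laws}

A law is \emph{infinitely divisible} if it has a $\boxtimes$-root of every order in $\mc{P}_d$. We do not require the roots to be close to $\delta_1$.

\begin{Thm}
\label{Thm:ID}
For $\mu \in \mc{P}_d$, the following are equivalent.
\begin{enumerate}
\item
$\mu$ is infinitely divisible.
\item
$\mu = \lim \mu_n^{\boxtimes k_n}$ for some $\mu_n \in \mc{P}_d$ and $k_n \rightarrow \infty$.
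\item
$\{1, \ldots, d\}$ is a disjoint union of sets $B_0, B_1, \ldots, B_q$, with $q \geq 0$ and $B_0$ possibly empty, such that the corresponding subtuples are free, and for some generators $L_0, \ldots, L_q$ their laws are
\[
\Exp L_0, \quad \haar \boxtimes \Exp L_1, \quad \ldots, \quad \haar \boxtimes \Exp L_q.
\]
\end{enumerate}
In this case $B_0$ is the set of coordinates which are not $R$-diagonal.
\end{Thm}

\begin{proof}
(a) $\Rightarrow$ (b) is trivial. For (c) $\Rightarrow$ (a), divide all the generators by $n$, and recall that $\haar$ is a central idempotent. The last statement holds because, after balancing, $m = 0$ for an $R$-diagonal law and $m_i \neq 0$ for $\Exp L$.

Assume (b). Splitting off positive scalars, which only changes the drifts, we may take all the laws to be balanced. By Lemma~\ref{Lemma:Singular}(a), $k_n \omega_i(\mu_n) \rightarrow \omega_i(\mu) < \infty$. So
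\begin{equation}
\label{Small-r}
\mu_n(r_i^2) = O(1/k_n).
\end{equation}
Let $g_i = u_i \abs{g_i}$ realize $\mu_n$, suppressing the index $n$, and let $g_0 = u_0 = 1$. Consider the pseudometric
\[
\Delta_n(i,j) = \min_{\abs{\zeta} = 1} \norm{u_i - \zeta u_j}_2
\]
on $\{0, \ldots, d\}$. We pass to subsequences as needed. In particular, we assume that each sequence $k_n \Delta_n(i,j)^2$ either is bounded or tends to infinity. Boundedness is an equivalence relation $i \sim j$. Let its classes be $\{0\} \cup B_0, B_1, \ldots, B_q$, and let $[i] \in \{0, \ldots, q\}$ label the class of $i$.

\emph{Step 1. If balanced laws $\mu_n$ satisfy \eqref{Small-r} and all $i \sim 0$, then a subsequence of $\mu_n^{\boxtimes k_n}$ converges to some $\Exp L$.} Indeed, $\norm{t_i - u_i}_2 \leq \norm{r_i}_2$ by \eqref{Polar}. So \eqref{Energy} gives $1 - \abs{m_i(\mu_n)} = O(1/k_n)$. Write $\mu_n = \delta_{\zeta_n} \boxtimes \nu_n$, with $\zeta_n \in \mf{T}^d$ and $\nu_n$ normalized. By Lemma~\ref{Lemma:Scalars}(a), both $k_n(\nu_n - \delta_1)$ and $\zeta_n^{k_n}$ converge along a subsequence. Now apply Theorem~\ref{Thm:Exp}.

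\emph{Step 2. Short stretches of the product are asymptotically Haar.} Choose $l_n = o(k_n)$ such that $l_n \Delta_n(i,j)^2 \rightarrow \infty$ whenever $i \not\sim j$. Let $\tilde g_i$ be $g_i$ with its modulus truncated at $1/2$ and $2$. As a function of $r_i$, $\abs{\tilde g_i}^2 = 1 - 2 r_i + O(r_i^2)$. So by \eqref{Small-r}, the quantities
\[
\rk(g_i - \tilde g_i), \qquad \norm{\tilde g_i}_2^2 - 1, \qquad \norm{\tilde g_i - u_i}_2^2
\]
are all $O(1/k_n)$. Consequently
\[
2 \abs{\tau(\tilde g_i^* \tilde g_j)} = 2 - \bigl(\Delta_n(i,j) + O(k_n^{-1/2})\bigr)^2 + O(1/k_n).
\]
Let $y$ be the product of $l_n$ free copies of $\tilde g$. By freeness and traciality, $\tau(y_i^* y_j) = \tau(\tilde g_i^* \tilde g_j)^{l_n}$. The modulus of this number tends to $1$ if $i \sim j$, and to $0$ otherwise.

By \eqref{Rank}, the law of $y$ differs from $\mu_n^{\boxtimes l_n}$ by $o(1)$. Since $\omega_i(\mu_n^{\boxtimes l_n}) \rightarrow 0$, we get $\abs{y_i} \rightarrow 1$ in measure. As $\norm{y_i}_2 \rightarrow 1$, this convergence also holds in $L^2$. So along a subsequence, $\mu_n^{\boxtimes l_n}$ converges to the law $\kappa$ of a tuple $(\zeta_i a_{[i]})_i$, where $\zeta_i \in \mf{T}$, and $1 = a_0, a_1, \ldots, a_q$ are unitaries orthogonal in $L^2$.

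Let $(b_p)$ be a free copy of $(a_p)$. In a non-empty reduced word in the unitaries $a_p b_p$, $p \geq 1$, group adjacent letters from the same family. The result is an alternating product of factors $a_p^{\pm 1}$, $a_p^* a_{p'}$ and $b_p^{\pm 1}$, $b_p b_{p'}^*$, with $p \neq p'$. All of these are centered. So the $a_p b_p$ are free Haar unitaries. In other words, $\kappa \boxtimes \kappa = \delta_{\zeta^2} \boxtimes \haar'$, where $\haar'$ is the law of $(w_{[i]})_i$ for $w_0 = 1$ and free Haar unitaries $w_1, \ldots, w_q$.

\emph{Step 3. The blocks are free.} The laws $\mu_n^{\boxtimes (k_n - 4 l_n)}$ are tight by Lemma~\ref{Lemma:Singular}(b). So Step 2 gives $\mu = \haar' \boxtimes \nu \boxtimes \haar'$ for some $\nu \in \mc{P}_d$. Realize $\nu$ by a tuple $h$ in an algebra $\mc{A}$, and the outer factors by $w$, $w'$. For $i \in B_p$, the $i$-th coordinate of the product is $(w_p h_i w_p^*)(w_p w_p')$. The algebras $w_p \mc{A} w_p^*$, $p \geq 0$, and the unitaries $w_p w_p'$, $p \geq 1$, are all free. So the blocks are free. Moreover, for $p \geq 1$, the marginal $\mu_{B_p}$ equals $\haar \boxtimes \mu_{B_p}$.

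\emph{Step 4. The laws of the blocks.} Step 1 applies to the marginals on $B_0$. Let $B$ be another block, fix $j \in B$, and let $\mu_n'$ be the law of $(u_j^* g_i)_{i \in B}$. These laws satisfy the hypotheses of Step 1. If $w$ is a Haar unitary free from $g$, so is $w u_j^*$, whence $\haar \boxtimes \mu_n' = \haar \boxtimes (\mu_n)_B$. Since $\haar$ is a central idempotent,
\[
\mu_B = \haar \boxtimes \mu_B = \lim \haar \boxtimes (\mu_n)_B^{\boxtimes k_n} = \lim \haar \boxtimes (\mu_n')^{\boxtimes k_n} = \haar \boxtimes \Exp L
\]
for some generator $L$.
\end{proof}

\subsection{Limit theorems}

Denote by $\mc{ID}_*$ the set of infinitely divisible laws in $\mc{P}_1$ which are not $R$-diagonal. The following result is the Bercovici-Pata theorem for arbitrary invertible operators.

\begin{Thm}
\label{Thm:BP}
$\Exp$ induces a homeomorphism $\mc{G}_1 / \mf{Z} D_{2 \pi i} \rightarrow \mc{ID}_*$. Moreover, let $L \in \mc{G}_1$, $k_n \rightarrow \infty$, and let $g_{n1}, \ldots, g_{n k_n}$ be free with law $\mu_n \in \mc{P}_1$. The following are equivalent.
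\begin{enumerate}
\item
The law of $g_{n1} \cdots g_{n k_n}$ converges to $\Exp L$.
\item
For some $\zeta_n$ with $\zeta_n^{k_n} = 1$, we have $k_n(\delta_{\zeta_n} \boxtimes \mu_n - \delta_1) \rightarrow L$.
\item
For some $\zeta_n$ with $\zeta_n^{k_n} = 1$, the entries of $\sum_j (P(\zeta_n g_{nj}) - P(1))$ converge in joint moments to $\nu_\boxplus^L$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Theorem~\ref{Thm:ID}, the image of $\Exp$ is $\mc{ID}_*$. Write $L = L^\circ + D_\gamma$. By Corollary~\ref{Cor:Representation}(d), $\Psi_\nu$ has positive eigenvalues for every regular normalized $\nu$. In particular this holds for $\exp(s \dot\Psi_{L^\circ})$ for all $s > 0$. So $\dot\Psi_{L^\circ}$ has real eigenvalues, and
\[
\dot\Psi_{L^\circ} = \log \Psi_{\Exp L^\circ},
\]
with the principal branch. Together with \eqref{Exp}, this recovers $e^\gamma$ and $L^\circ$ continuously from $\Exp L$, and proves the first statement.

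(b) $\Leftrightarrow$ (c) is Remark~\ref{Remark:Additive}, and (b) $\Rightarrow$ (a) is Theorem~\ref{Thm:Exp}. Assume (a), and write $\mu_n = \delta_{c_n} \boxtimes \nu_n$ with $\nu_n$ normalized. By Corollary~\ref{Cor:Representation}(c), $\nu_n^{\boxtimes k_n}$ is normalized. Continuity of the factorization gives $c_n^{k_n} \rightarrow e^\gamma$ and $\nu_n^{\boxtimes k_n} \rightarrow \Exp L^\circ$. So for large $n$, $m(\nu_n) > 0$, which for $d=1$ means that $\nu_n$ is regular. Since the eigenvalues are positive,
\[
k_n \log \Psi_{\nu_n} = \log \Psi_{\nu_n}^{k_n} \rightarrow \dot\Psi_{L^\circ}.
\]
Hence $k_n(\Psi_{\nu_n} - 1) \rightarrow \dot\Psi_{L^\circ}$, and so $k_n(\nu_n - \delta_1) \rightarrow L^\circ$. Finally, write $c_n^{k_n} = e^{\gamma_n}$ with $\gamma_n \rightarrow \gamma$, and take $\zeta_n = e^{\gamma_n/k_n}/c_n$. Lemma~\ref{Lemma:Scalars}(b) gives (b).
\end{proof}

The remaining limits are described as follows.

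\begin{Cor}
Let $\mu_n = \delta_{c_n} \boxtimes \nu_n \in \mc{P}_1$ with $\nu_n$ normalized, and $k_n \rightarrow \infty$. Then $\mu_n^{\boxtimes k_n}$ converges to an $R$-diagonal law if and only if $m(\nu_n)^{k_n} \rightarrow 0$ and the distribution of $\abs{g_{n1} \cdots g_{n k_n}}$ converges to a probability measure on $(0,\infty)$.
\end{Cor}

\begin{proof}
Necessity follows from Corollary~\ref{Cor:Representation}(c). Under the two conditions, the sequence is tight, and by Theorem~\ref{Thm:ID} each limit point is $R$-diagonal. It is therefore determined by its modulus.
\end{proof}

For $d \geq 2$, the eigenvalues of $\Psi$ need not be positive, and we do not know whether $\Exp L$ alone determines $L$ modulo drifts. Two incommensurable times suffice.

\begin{Cor}
\label{Cor:Tuples}
Let $\nu_n \in \mc{P}_d$ be normalized, and $k_n \rightarrow \infty$. Then $k_n(\nu_n - \delta_1)$ converges if and only if both $\nu_n^{\boxtimes k_n}$ and $\nu_n^{\boxtimes \lfloor \sqrt{2} k_n \rfloor}$ converge to laws without $R$-diagonal coordinates.
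\end{Cor}

\begin{proof}
One direction is Theorem~\ref{Thm:Exp}. For the other, Theorem~\ref{Thm:ID} shows that each $m_i(\nu_n)^{k_n}$ has a positive limit. So $k_n(\nu_n - \delta_1)$ is bounded, by Lemma~\ref{Lemma:Scalars}(a). Any two of its limit points satisfy $\exp(s \dot\Psi_L) = \exp(s \dot\Psi_{L'})$ for $s = 1$ and $s = \sqrt2$, and hence for all real $s$. Thus $L = L'$.
\end{proof}

\subsection{Further results}

In this subsection $d=1$.

\subsubsection{The central limit theorem}

Call a generator \emph{Gaussian} if it vanishes on $I^3$, that is, if it consists of the first two terms of \eqref{LK}. The free multiplicative Brownian motions $b_s$ of \cite{Biane,Kemp} satisfy $\norm{b_s - 1} = O(\sqrt{s})$, so their generators are Gaussian.

\begin{Cor}
Let $L$ be Gaussian and $k_n \rightarrow \infty$. Then $\mu_n^{\boxtimes k_n} \rightarrow \Exp L$ if and only if, after multiplying by suitable $k_n$-th roots of unity, operators $g_n$ with laws $\mu_n$ satisfy
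\[
k_n \mu_n(\chi_a) \rightarrow L(\chi_a), \qquad k_n \mu_n(\chi_a \chi_b) \rightarrow L(\chi_a \chi_b), \qquad k_n \tau\bigl(1_{(\eps, \infty)}(\abs{g_n - 1})\bigr) \rightarrow 0
\]
for all $a, b \in \{1,2\}$ and $\eps > 0$.
\end{Cor}

\begin{proof}
By Theorem~\ref{Thm:BP}, we need to show that these conditions are equivalent to $k_n(\mu_n - \delta_1) \rightarrow L$. Call a sequence of operators negligible if it is the sum of one of norm $o(1)$ and one of rank $o(1/k_n)$. The last condition says that $g_n - 1$ is negligible. By \eqref{Graph}, the formula $g = t(1+r)^{-1}$, and the properties of the rank, this holds if and only if $t - 1$, $r$, $r'$ are negligible.

If $k_n(\mu_n - \delta_1) \rightarrow L$, the fourth absolute moments of these three operators are $o(1/k_n)$, so they are negligible. Conversely, assume the conditions, and let $S_n$ be the sum of their squared $L^2$ norms. Negligibility gives $\mu_n = o(S_n) + o(1/k_n)$ on $I^3$. Since the $\chi_a \chi_b$ span $I^2$ modulo $I^3$, we get $S_n = O(1/k_n) + o(S_n)$. So $k_n \mu_n \rightarrow 0$ on $I^3$, as needed.
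\end{proof}

\subsubsection{Normal operators}

The law of an invertible normal operator is a probability measure $\nu$ on $\mf{C}^\times$. Then $\nu - \delta_1$ belongs to $\mc{G}^{\mathrm{cl}}$, the closed convex cone generated by all $\delta_c - \delta_1$. Although products of free normal operators are in general not normal, this part of the theory is commutative.

\begin{Thm}
\label{Thm:Normal}
For $L, L' \in \mc{G}^{\mathrm{cl}}$, we have $\Exp(L + L') = \Exp L \boxtimes \Exp L'$. In particular, for each classically infinitely divisible measure $\rho$ on $\mf{C}$, the limit
\[
\mathbf{W}(\rho) = \lim_{n \rightarrow \infty} \bigl(\exp_* \rho^{\ast 1/n}\bigr)^{\boxtimes n}
\]
exists, where $\exp_*$ is the push-forward under $z \mapsto e^z$, and $\mathbf{W}(\rho \ast \rho') = \mathbf{W}(\rho) \boxtimes \mathbf{W}(\rho')$.
\end{Thm}

\begin{proof}
If $g, h$ are normal $2 \times 2$ matrices, then $gh$ and $hg$ have the same eigenvalues and the same Hilbert-Schmidt norm. By the Schur form, they are unitarily equivalent. The von Neumann algebra generated by two projections $p, q$ is a direct integral of matrix algebras of size at most $2$. So for $g = 1 + (b-1)p$ and $h = 1 + (c-1) q$, the operators $gh$ and $hg$ have the same law.

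Thus all laws of the form $\delta_1 + \eps(\delta_c - \delta_1)$ commute. By Theorem~\ref{Thm:Exp}, so do all the semigroups $\Exp(s(\delta_c - \delta_1))$. By \eqref{Exp}, linearity and continuity, the matrices $\dot\Psi_{L^\circ}$, $L \in \mc{G}^{\mathrm{cl}}$, commute with each other. This proves the first claim.

By \eqref{Scalar}, for $f \in \mc{T}$ the function $z \mapsto f(e^z)$ is smooth and bounded, with bounded derivatives. So $n(\exp_* \rho^{\ast 1/n} - \delta_1)(f)$ converges to the classical L\'evy-Khinchin operator of $\rho$, applied to this function at $0$; see \cite[Sections 8 and 31]{Sato}. The limit is an element of $\mc{G}^{\mathrm{cl}}$ which depends additively on $\rho$.
\end{proof}

\begin{Example}
For $\rho$ supported on the imaginary axis, Theorem 1 of \cite{Cebron} shows that $\mathbf{W}$ is the additive Bercovici-Pata bijection followed by C\'ebron's homomorphism. By \cite{AA}, up to orientation the latter is the wrapping map on the freely infinitely divisible measures of the class $\mc{L}$ studied there. For Gaussian $\rho$, the law $\mathbf{W}(\rho)$ has a Gaussian generator.
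\end{Example}

For normal factors, we can also drop the assumption of identical distribution.

\begin{Cor}
Let $\nu_{nj}$, $1 \leq j \leq k_n$, be normalized probability measures on $\mf{C}^\times$ with $\max_j (1 - m(\nu_{nj})) \rightarrow 0$. Then $\nu_{n1} \boxtimes \cdots \boxtimes \nu_{n k_n}$ converges to a law with $m \neq 0$ if and only if $L_n = \sum_j (\nu_{nj} - \delta_1)$ converges to some $L$. In this case the limit is $\Exp L$, and so is infinitely divisible.
\end{Cor}

\begin{proof}
Let $\eps_{nj} = 1 - m(\nu_{nj})$. Either condition implies that $\sum_j \eps_{nj}$ is bounded. By Lemma~\ref{Lemma:Scalars}(a), the sequence $L_n$ is then bounded, $\dot\Psi_{\nu_{nj} - \delta_1} = O(\eps_{nj})$, and
\[
\Psi_{\nu_{nj}} = \exp \dot\Psi_{\nu_{nj} - \delta_1} + O(\eps_{nj}^2).
\]
The exponents commute, so $\prod_j \Psi_{\nu_{nj}} - \exp \dot\Psi_{L_n} \rightarrow 0$. Hence along any subsequence on which $L_n \rightarrow L$, the products converge to $\Exp L$. By Theorem~\ref{Thm:BP}, $\Exp$ is injective on normalized generators, and both implications follow.
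\end{proof}

\end{document}
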